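# A short proof of the clique threshold for random 0/1 polytopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Babecki, Elling and Ferber located the threshold at which the graph of a random 0/1 polytope stops being a clique. We give a one-page, self-contained proof using only union bounds and Chebyshev's inequality. It narrows their exponentially wide window to a factor of $2n^2$. The same two lemmas give their other results in a few lines. With an estimate of Kaibel and Remshagen, the argument also determines the exact order of the threshold.

## 1. Introduction

Let $V$ contain each point of $Q=\{0,1\}^n$ independently with probability $p=p(n)$, and let $G$ be the graph of the polytope $\operatorname{conv}V$. We write *whp* for "with probability tending to 1 as $n\to\infty$". Let $H$ be the binary entropy function, and let $\delta\approx0.8295$ be the solution in $(1/2,1)$ of
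$$1+H(\delta)=2\delta .$$

**Theorem 1.**

1. *If $p\le 2^{-\delta n}$, then whp $G$ is a clique.*
2. *If $p\ge 2n^2\,2^{-\delta n}$, then whp $G$ is not a clique.*

**Previous work.** Kaibel and Remshagen [KR] showed that the edge density of $G$ drops from near 1 to near 0 around $p=2^{-n/2}$. Bondarenko and Brodskii [BB] showed that a random 0/1 polytope with $O(2^{n/6})$ vertices has a complete graph whp. The main theorem of Babecki, Elling and Ferber [BEF, Theorem 1.6] has the two conclusions of Theorem 1 under the stronger hypotheses
$$p\le\big((1-\varepsilon)2^{-\delta}\big)^n\qquad\text{and}\qquad p\ge\big((1+\varepsilon)2^{-\delta}\big)^n,$$
respectively, for fixed $\varepsilon>0$. To find a non-edge, they count configurations of $2k+2$ points, with $k=k(\varepsilon)$ large, in which the midpoint of two points is the average of the rest. They then apply the Kim–Vu polynomial concentration inequality. I know of no other proof. The later papers [FKSS, GT, CDLS] on this model concern edge expansion.

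**What is new.** We show that adjacency is essentially decided by the Hamming distance $d$ of the two vertices.

- If $p2^d$ is small, the two vertices are very likely to lie in a face that is a simplex, and so to be adjacent (Lemma 2).
- If $p2^d$ is large, an edge between them would leave a large part of the cube, cut off by a hyperplane, almost unsampled. There are too few such parts for this to happen (Lemma 3).

It remains only to ask whether $V$ contains two points at distance at least $\delta n$. Polynomial concentration, the averaging configurations and the parameters $k$ and $\varepsilon$ all disappear.

Lemma 2 also closes a gap in the July 2025 version of [BEF, §3.3]. That argument counts quadruples $(x,y,u,v)$ in which $x,y$ have distance $d\le\delta n$ and $u,v$ lie in the subcube they span, and bounds their number by $2^{4\delta n}\approx 9.97^n$. However, the sum $\sum_d 2^n\binom nd4^d=10^n$ is dominated by $d\approx 4n/5<\delta n$. As written, that argument therefore gives a clique only for $p=o(10^{-n/4})$, which corresponds to the exponent $0.8305$ rather than $\delta$.

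**Credit for the ingredients.** Passing to the subcube spanned by two vertices goes back to [KR, BB], and its antipodal pairing is used in [KR]. The role of pairs at distance $\delta n$ was identified in [BEF]. We also use two classical observations: Odlyzko's bound on the number of cube points in a subspace [O], and Chow's count of threshold functions [C]. Both are proved where they are used.

Section 2 is the entire proof of Theorem 1. Section 3 gives further consequences.

## 2. Proof of Theorem 1

For distinct $x,y\in Q$ at Hamming distance $d=d(x,y)$, let $F=F(x,y)$ be the set of the $2^d$ points of $Q$ that agree with $x$ and $y$ wherever these two agree. It is the vertex set of a face of $[0,1]^n$. Hence $\operatorname{conv}(V\cap F)$ is a face of $\operatorname{conv}V$.

**Lemma 2 (close pairs are edges).** *For distinct $x,y\in Q$ at distance $d$,*
$$\mathbb P(x,y\text{ are in }V\text{ and are not adjacent})\le 2p^3\exp(2p2^d).$$

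*Proof.* Suppose $x,y\in V$ are not adjacent. Then the face $\operatorname{conv}(V\cap F)$ is not a simplex, so $V\cap F$ is affinely dependent. A dependence must involve some point $z\notin\{x,y\}$. Thus $z$ lies in the affine hull of $S\cup\{x,y\}$, where $S=(V\cap F)\setminus\{x,y,z\}$.

An affine subspace of dimension $k$ projects injectively onto some $k$ coordinates, so it contains at most $2^k$ points of $Q$. Hence each $S$ allows at most $2^{|S|+1}$ choices of $z$. A union bound over $S$ and $z$ bounds the probability by
$$\sum_{S\subseteq F\setminus\{x,y\}}2^{|S|+1}p^{|S|+3}=2p^3(1+2p)^{2^d-2}\le 2p^3\exp(2p2^d).\qquad\square$$

**Lemma 3 (distant pairs are not edges).** *Whp, $G$ has no edge $xy$ with $p\,2^{d(x,y)}\ge 2n^2$.*

*Proof.* A *cap* is a nonempty set $A=\{z\in Q: f(z)\le0\}$, where $f$ is an affine function. A cap is determined by its size and its vector sum $\sum_{z\in A}z$. Indeed, if $B\subseteq Q$ has the same size and sum, then $f$ has the same total on $A$ and on $B$, so
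$$\sum_{z\in B\setminus A}f(z)=\sum_{z\in A\setminus B}f(z)\le 0 .$$
Since $f>0$ on $B\setminus A$, this forces $B\subseteq A$, and so $B=A$. The size and the $n$ coordinates of the sum each take at most $2^n$ values. Hence there are at most $2^{n^2+n}$ caps.

Call a cap *large* if $p|A|\ge n^2$. A given large cap contains exactly two points of $V$ with probability at most $4^n(1-p)^{|A|-2}\le 4^ne^{2-n^2}$. Since $2^{n^2+n}\,4^n\,e^{2-n^2}\to0$, whp no large cap does.

Now let $xy$ be an edge with $p2^{d}\ge2n^2$. Some affine $f$ vanishes at $x$ and $y$ and is positive on the rest of $V$. Its cap $A$ contains exactly two points of $V$. The reflection $z\mapsto x+y-z$ pairs up the points of $F$, and
$$f(z)+f(x+y-z)=f(x)+f(y)=0 .$$
So $A$ contains a point of every pair. Thus $|A|\ge2^{d-1}$ and $A$ is large, which whp does not happen. $\square$

**Proof of Theorem 1.** Call a pair of points *far* if its distance is at least $\delta n$. Each point of $Q$ lies in
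$$D=\sum_{j\ge\delta n}\binom nj=\Theta\big(2^{H(\delta)n}/\sqrt n\big)$$
far pairs, by Stirling's formula and the geometric decay of the terms. Let $X$ be the number of far pairs in $V$. Since $1+H(\delta)=2\delta$,
$$\mu:=\mathbb EX=2^{n-1}Dp^2=\Theta\big((p2^{\delta n})^2/\sqrt n\big).\tag{1}$$

*Part 1.* Here $\mu\to0$, so whp $V$ contains no far pair. Every other pair has $p2^d\le1$. By Lemma 2, the expected number of non-edges of $G$ among those pairs is at most
$$e^2\,4^np^3\le e^2\,2^{(2-3\delta)n}\to0,$$
because $\delta>2/3$. So whp $G$ is a clique.

*Part 2.* Here $\mu\to\infty$ and $2^np\to\infty$. Disjoint pairs lie in $V$ independently, and at most $2^nD^2$ ordered pairs of distinct far pairs share a point. Therefore
$$\frac{\operatorname{Var}X}{\mu^2}\le\frac{\mu+2^nD^2p^3}{\mu^2}=\frac1\mu+\frac4{2^np}\to0.\tag{2}$$
By Chebyshev's inequality, whp $V$ contains a far pair. Every far pair has $p2^d\ge2n^2$, so by Lemma 3 whp none of them is an edge. $\blacksquare$

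## 3. Further consequences

### Degrees and density

The other two theorems of [BEF] (Theorems 1.3 and 1.4, the first originally due to [KR]) are also proved there with the Kim–Vu inequality. Both follow from the lemmas above.

**Corollary 4.** *Fix $c>0$.*

1. *If $p\le2^{-(1/2+c)n}$, then whp every vertex is adjacent to all but $o(|V|)$ of the other vertices.*
2. *If $p\ge2^{-(1/2-c)n}$, then whp $G$ has $o(|V|^2)$ edges.*

*Proof.* By Theorem 1 we may assume $p>2^{-\delta n}$. Then $N=2^np$ is exponentially large, and whp $|V|=(1+o(1))N$. Recall that only an exponentially small fraction of $Q$ has distance outside $(1/2\pm c/2)n$ from a given point.

For part 1, Lemma 2 bounds the expected number of non-edges at distance at most $(1/2+c)n$ by $e^24^np^3\le e^24^{-cn}N$. So whp there are only $o(N)$ of them in the whole graph. For $x\in Q$, let $Y_x$ count the points of $V$ at distance more than $(1/2+c)n$ from $x$. This is binomial with mean $o(N/n)$, so
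$$\mathbb P(Y_x\ge N/n)\le2^{-N/n}\,\mathbb E\,2^{Y_x}\le 2^{-N/n}e^{\mathbb EY_x}=o(2^{-n}).$$
A union bound over $x$ completes part 1.

For part 2, Lemma 3 shows that whp every edge joins points at distance less than $(1/2-c/2)n$. The expected number of such pairs in $V$ is $o(N^2)$, and Markov's inequality applies. $\square$

### The exact order of the threshold

The remaining factor $2n^2$ can be removed using the following published estimate, which is not used anywhere above.

> **[KR, §2.3].** Let $d(x,y)=d$, and let $Y$ be a uniformly random $m$-element subset of $F(x,y)\setminus\{x,y\}$, where $m\ge1$. Then $xy$ is an edge of $\operatorname{conv}(Y\cup\{x,y\})$ with probability at most $\mathbb P\big(\mathrm{Bin}(m-1,\tfrac12)\le d-2\big)$.

Put
$$s=-H'(\delta)=\log_2\frac{\delta}{1-\delta},\qquad \gamma=\frac{s+1/2}{s+2}\approx0.65,\qquad p^*=n^{\gamma}\,2^{-\delta n}.$$

**Theorem 5.** *If $p/p^*\to0$, then whp $G$ is a clique. If $p/p^*\to\infty$, then whp it is not.*

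*Proof.* By Theorem 1 we may assume that $\lambda=p2^{\delta n}$ lies in $[1,2n^2]$. Fix $a>0$, and now call a pair *far* if $p2^d\ge an$. Equivalently, $d\ge\delta n+t$, where $t=\log_2(an/\lambda)=O(\log n)$. Define $X$ and $\mu$ as before. Since $nH(\delta+t/n)=nH(\delta)-st+o(1)$, the calculation (1) becomes
$$\mu=\Theta\big(\lambda^22^{-st}/\sqrt n\big)=\Theta\big((p/p^*)^{s+2}\big).$$

If $p/p^*\to0$, take $a=1/10$. Whp $V$ contains no far pair. By Lemma 2, the expected number of other non-edges is at most
$$4^np^3e^{n/5}\le(2n^2)^3\big(2^{2-3\delta}e^{1/5}\big)^n\to0,$$
since $2^{2-3\delta}e^{1/5}<0.9$.

If $p/p^*\to\infty$, take $a=4$. By (2), whp $X\ge\mu/2$. Condition on a given far pair $x,y$ lying in $V$. The number $m$ of other points of $V\cap F$ is binomial with mean at least $4n-2$, so $m\ge3n$ with probability $1-o(1)$. Given such an $m$, these points form a uniformly random $m$-element subset of $F\setminus\{x,y\}$. By the quoted estimate, $xy$ is then an edge with probability at most $\mathbb P(\mathrm{Bin}(3n-1,\frac12)\le n)=o(1)$.

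Both bounds are uniform over far pairs, so the expected number of far pairs that are edges is $o(\mu)$. By Markov's inequality, whp fewer than $\mu/2$ far pairs are edges. Hence whp some far pair in $V$ is a non-edge. $\square$
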